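\documentclass[prd,preprint,nofootinbib,tightenlines,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\renewcommand*{\d}{\mathop{}\!\mathrm{d}}
\newcommand*{\e}{\mathrm{e}}
\newcommand*{\ii}{\mathrm{i}}
\newcommand{\dl}{\varDelta}
\newcommand{\bd}{\bm{\varDelta}}
\newcommand{\hb}[1]{\hat{\bm{#1}}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{Quantum stresses in atoms and other many-body bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hydrogen atom has a positive D-term, and its form factor $\bar c$
determines the force law that binds it. I investigate both properties for
any number of non-relativistic particles. I derive an exact formula for the
D-term of a Coulomb bound state with arbitrary masses, charges and
polarization. It implies that every bound state of every neutral atom obeys
$D(0)>Z^{5/3}M/(16m)$, where $M$ and $m$ are the atomic and electron masses.
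The bound is unconditional for an infinitely heavy nucleus, and holds for
physical nuclear masses under a mild condition on the size of the state.
I then show that the constituents' elastic form factors fail to determine the
force law for four or more particles, and that their transition form factors
determine it for any number.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The gravitational form factors $D$ and $\bar c$ are widely used to map
pressures and forces in hadrons~\cite{PS}, although their mechanical meaning
is still debated~\cite{JL,JY,LS}. The hydrogen atom has become a test case in
this debate, and it has supplied two lessons.

The first concerns the sign of $D(0)$, which had been conjectured to be
negative in any stable system~\cite{PPS,PS}. Ji and Liu~\cite{JL} found a
positive value for the hydrogen ground state, and radiative corrections were
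studied in Refs.~\cite{JYL,CLR}. Freese~\cite{F24} kept both masses finite and
obtained $D(0)=M/\mu-1$, with $\mu$ the reduced mass. He has recently computed
the contribution of static force fields to general two-body S-wave states,
and found that of the electrostatic field to be positive~\cite{F26}.
Lorc\'e and Schweitzer~\cite{LS} caution that hydrogen may be a poor guide,
in part because its ``medium'' is a single electron. To my knowledge, the
sign has not been established for any atom with more than one electron.

The second lesson concerns $\bar c$. The divergence of a constituent's stress
tensor is the force density acting on it. This has been used to obtain mean
forces in the nucleon~\cite{PSon,JY} and the deuteron~\cite{CFS}.
Freese~\cite{F24} showed that in a two-body system, $\bar c$ and the
probability density give the force law itself. He left open whether this
extends to many bodies.

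My aim is to settle both questions within non-relativistic quantum mechanics.
Many-electron wave functions are not known in closed form, so I use only
identities and inequalities that the exact eigenstates must obey. There is no
mean-field approximation, and nothing depends on an interpretation of quantum
mechanics.

In Sec.~\ref{sec:gff}, I derive the D-term of an arbitrary Coulomb bound
state, Eq.~(\ref{eq:master}). In Sec.~\ref{sec:sign}, I prove that it is
positive for atoms, and obtain the lower bounds (\ref{eq:bound}) and
(\ref{eq:physical}). In Sec.~\ref{sec:force}, I construct systems with
different force laws but the same elastic particle form factors, and then
recover the force law from transition form factors in Eq.~(\ref{eq:law}).
Section~\ref{sec:end} discusses the results and their limits.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Gravitational form factors}
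\label{sec:gff}

Consider $N$ point particles with masses $m_a$, charges $z_ae$ and
Hamiltonian\footnote{I set $\hbar=c=1$ and $\alpha=e^2/4\pi$. Repeated
Cartesian indices are summed.}
\begin{align}
  H=\sum_a\frac{\bm p_a^2}{2m_a}+\sum_{a<b}\frac{\alpha_{ab}}{r_{ab}}\,,
  \qquad \alpha_{ab}=\alpha z_az_b\,,
  \qquad \bm r_{ab}=\bm q_a-\bm q_b\,.
\end{align}
Let $M$ be the total mass and $\bm R$ the barycenter. The internal positions
and momenta are $\bm x_a=\bm q_a-\bm R$ and
$\bm k_a=\bm p_a-\frac{m_a}{M}\sum_b\bm p_b$. They obey
\begin{align}
  [x_a^i,k_a^j]=\ii\eta_a\delta^{ij}\,,\qquad \eta_a=1-\frac{m_a}{M}\,.
\end{align}

By a bound state I mean a normalized internal eigenfunction $\psi$ for which
$|\psi|^2$ and $|\nabla\psi|^2$ have finite moments of every order. All states
of the discrete spectrum qualify, since they decay exponentially~\cite{CT}.
Hardy's inequality then keeps the moments finite when a factor $1/r_{ab}$ or
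$1/r_{ab}^2$ is included. Plain angle brackets denote expectation values in
$\psi$.

For a spherical state, or after averaging over orientations, the form factors
are defined as in Ref.~\cite{F24}:
\begin{align}
  \label{eq:gff}
  \langle\bm p'|T^{ij}(0)|\bm p\rangle
  =\frac{P^iP^j}{M}A(\bd^2)
  +\frac{\dl^i\dl^j-\dl^2\delta^{ij}}{4M}D(\bd^2)
  -M\delta^{ij}\bar c(\bd^2)\,,
\end{align}
with $\bm P=\frac12(\bm p+\bm p')$, $\bd=\bm p'-\bm p$ and $\dl=|\bd|$. To
include polarized states, I work with the full matrix element at $\bm P=0$,
which I call $\mathfrak t^{ij}(\bd)$.

\subsection{Particle form factors}

I use the Weyl-ordered stress operator of Ref.~\cite{F24}, and add the effect
of spin in Sec.~\ref{sec:spin}. With the notation
$[p^ip^jf]_W=\frac14\{p^i,\{p^j,f\}\}$ and $[p^jf]_W=\frac12\{p^j,f\}$, the
Fourier transforms of the stress and momentum densities of particle $a$ are
\begin{align}
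  \widetilde T_a^{ij}(\bd)
  =\frac{1}{m_a}\big[p_a^ip_a^j\e^{\ii\bd\cdot\bm q_a}\big]_W\,,
  \qquad
  g_a^j(\bd)=\big[p_a^j\e^{\ii\bd\cdot\bm q_a}\big]_W\,.
\end{align}
Commuting $g_a^j$ with $H$ gives Cauchy's first law of motion in operator
form:
\begin{align}
  \label{eq:cauchy}
  \ii[H,g_a^j(\bd)]-\ii\dl^i\widetilde T_a^{ij}(\bd)
  =F_a^j\e^{\ii\bd\cdot\bm q_a}\equiv f_a^j(\bd)\,,
\end{align}
where $\bm F_a$ is the total force on the particle. Separating the barycentric
motion gives
\begin{align}
  \label{eq:particle}
  \langle\bm p'|T_a^{ij}(0)|\bm p\rangle
  =\frac{1}{m_a}\Big\langle\Big[
  \Big(\frac{m_a}{M}P^i+k_a^i\Big)\Big(\frac{m_a}{M}P^j+k_a^j\Big)
  \e^{\ii\bd\cdot\bm x_a}\Big]_W\Big\rangle\,.
\end{align}
At $\bm P=0$ the initial and final energies are equal. The commutator in
Eq.~(\ref{eq:cauchy}) then drops out, leaving
\begin{align}
  \label{eq:balance}
  \dl^i\mathfrak t_a^{ij}(\bd)
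  =\ii\big\langle F_a^j\e^{\ii\bd\cdot\bm x_a}\big\rangle\,.
\end{align}

\subsection{Coulomb field form factors}

The field stress $\frac12\delta^{ij}\bm E^2-E^iE^j$ is a sum of pair terms and
self terms. Their Fourier transforms at a fixed configuration were obtained in
Ref.~\cite{F26}. I rederive the pair term in the form needed here.

For a given pair, write $\bm r_{ab}=r\hb r$, and define
$\bm y=u\bm x_a+(1-u)\bm x_b$ and $\kappa=\dl\sqrt{u(1-u)}$. Feynman
parametrization of the product of the two Coulomb potentials gives
\begin{align}
  \int\d^3\bm x\,\e^{\ii\bd\cdot\bm x}\Phi_a(\bm x)\Phi_b(\bm x)
  =\frac{\alpha_{ab}}{2}\int_0^1\d u\,
  \e^{\ii\bd\cdot\bm y}\,\frac{\e^{-\kappa r}}{\kappa}\,.
\end{align}
Since $\bm E_a=\partial\Phi_a/\partial\bm x_a$, the pair stress follows by
applying
$\delta^{ij}\partial_a^k\partial_b^k-\partial_a^i\partial_b^j
-\partial_a^j\partial_b^i$.
On moving past the phase, $\bm\partial_a\to\ii u\bd+\bm\nabla_r$ and
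$\bm\partial_b\to\ii(1-u)\bd-\bm\nabla_r$. The result is
\begin{multline}
  \label{eq:pair}
  G_{ab}^{ij}=\alpha_{ab}\int_0^1\d u\,\e^{\ii\bd\cdot\bm y-\kappa r}
  \bigg\{\Big(\frac1r+\kappa\Big)\hat r^i\hat r^j
  +\kappa\big(\hat\dl^i\hat\dl^j-\delta^{ij}\big)\\
  +\ii\Big(\frac12-u\Big)
  \big(\dl^i\hat r^j+\hat r^i\dl^j-\delta^{ij}\bd\cdot\hb r\big)\bigg\}\,.
\end{multline}
The self term, with its linear ultraviolet divergence removed as in
Refs.~\cite{F24,F26}, is
\begin{align}
  \label{eq:self}
  G_{aa}^{ij}=\frac{\pi\alpha_{aa}\dl}{16}
  \big(\hat\dl^i\hat\dl^j-\delta^{ij}\big)\e^{\ii\bd\cdot\bm x_a}\,.
\end{align}
The total stress is
$\mathfrak t^{ij}=\sum_a\mathfrak t_a^{ij}
+\sum_{a\le b}\langle G_{ab}^{ij}\rangle$.

\subsection{The forward limit}

The sign of the D-term is obscured if particles and field are expanded
separately. I instead combine the particles with the following part of each
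pair term:
\begin{align}
  \Lambda_{ab}^{ij}=\alpha_{ab}\frac{\hat r^i\hat r^j}{r}
  \int_0^1\d u\,\e^{\ii\bd\cdot\bm y}\,.
\end{align}
This is the Irving--Kirkwood stress~\cite{IK}, which lives on the segment
joining the two particles. Because $\d\bm y/\d u=\bm r_{ab}$, it satisfies
\begin{align}
  \dl^i\Lambda_{ab}^{ij}=-\ii\alpha_{ab}\frac{\hat r^j}{r^2}
  \big(\e^{\ii\bd\cdot\bm x_a}-\e^{\ii\bd\cdot\bm x_b}\big)\,.
\end{align}
By Eq.~(\ref{eq:balance}), the combination
$\mathfrak s^{ij}=\sum_a\mathfrak t_a^{ij}
+\sum_{a<b}\langle\Lambda_{ab}^{ij}\rangle$
therefore obeys $\dl^i\mathfrak s^{ij}=0$.

The tensor $\mathfrak s^{ij}$ is smooth in $\bd$, so this condition holds at
each order of its Taylor series. (The resulting moment identities are those of
Ref.~\cite{JL}.) The constant term vanishes. So does the linear term
$c^{ijk}\dl^k$, because $c^{ijk}$ must be symmetric in $ij$ and antisymmetric
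in $ik$. The quadratic term is $-\frac12\dl^k\dl^lI^{ij,kl}$, where
\begin{gather}
  I^{ij,kl}=\bigg\langle\sum_a\frac{[k_a^ik_a^jx_a^kx_a^l]_W}{m_a}
  +\sum_{a<b}\alpha_{ab}\frac{\hat r^i\hat r^j}{r}
  \int_0^1\d u\,y^ky^l\bigg\rangle\,,\\
  \label{eq:cyclic}
  I^{ij,kl}+I^{kj,li}+I^{lj,ik}=0\,.
\end{gather}

For a symmetric tensor $B$, define
$\Pi^{ij}[B]=\epsilon^{ikm}\epsilon^{jln}\dl^k\dl^lB^{mn}$. In particular,
\begin{align}
  \notag
  \Pi^{ij}[\bm 1]&=\dl^2\delta^{ij}-\dl^i\dl^j\,,\\
  \label{eq:Pi}
  \Pi^{ij}[\hb r\hb r]&=\Pi^{ij}[\bm 1]-\dl^2\hat r^i\hat r^j
  +(\bd\cdot\hb r)
  \big(\dl^i\hat r^j+\hat r^i\dl^j-\delta^{ij}\bd\cdot\hb r\big)\,.
\end{align}
Now let $J^{mn}=\epsilon^{mki}\epsilon^{nlj}I^{ij,kl}$. Expanding the products
of Levi-Civita symbols gives
\begin{align}
  \Pi^{ij}[J]=\dl^k\dl^l\big(I^{ij,kl}+I^{kl,ij}-I^{kj,il}-I^{il,kj}\big)\,.
\end{align}
Under the contraction with $\dl^k\dl^l$, Eq.~(\ref{eq:cyclic}) sets both
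$I^{kj,il}$ and $I^{il,kj}$ equal to $-\frac12I^{ij,kl}$. It also gives
$I^{kl,ij}=-I^{il,kj}-I^{kj,il}$. The bracket thus becomes $3I^{ij,kl}$, and
\begin{align}
  \label{eq:s}
  \mathfrak s^{ij}=-\frac16\Pi^{ij}[J]+O(\dl^3)\,.
\end{align}

The advantage of $J$ is that it contains only cross products:
\begin{align}
  \bm L_a=\bm x_a\times\bm k_a\,,\qquad
  \bm\ell_{ab}=\bm y\times\hb r_{ab}
  =\bm x_a\times\hb r_{ab}=\bm x_b\times\hb r_{ab}\,.
\end{align}
Here $\bm L_a$ is the orbital angular momentum about the barycenter, and
$|\bm\ell_{ab}|$ is the distance from the barycenter to the line through the
pair. The Weyl ordering is undone with
$[k^ik^jf]_W=\frac12(k^ifk^j+k^jfk^i)-\frac14\eta^2\partial^i\partial^jf$ and
$\epsilon^{mki}\epsilon^{nlj}\partial^i\partial^j(x^kx^l)=-2\delta^{mn}$.
This yields
\begin{align}
  \label{eq:J}
  J^{mn}=\bigg\langle\sum_a\frac{\{L_a^m,L_a^n\}+\eta_a^2\delta^{mn}}{2m_a}
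  +\sum_{a<b}\alpha_{ab}\frac{\ell_{ab}^m\ell_{ab}^n}{r_{ab}}\bigg\rangle\,.
\end{align}

It remains to expand $G_{ab}-\Lambda_{ab}$. I use
$\e^{-\kappa r}(1/r+\kappa)=1/r-\kappa^2r/2+O(\kappa^3r^2)$ and
\begin{align*}
  \int_0^1\kappa\d u=\frac{\pi\dl}{8}\,,\qquad
  \int_0^1\kappa^2\d u=\frac{\dl^2}{6}\,,\qquad
  \int_0^1\Big(u-\frac12\Big)^2\d u=\frac1{12}\,.
\end{align*}
Apart from the factor $\alpha_{ab}$, the three terms of Eq.~(\ref{eq:pair})
contribute, in order,
\begin{gather*}
  -\frac{r\dl^2}{12}\hat r^i\hat r^j\,,\qquad
  \Big[\frac{\pi\dl}{8}\Big(1+\ii\bd\cdot\frac{\bm x_a+\bm x_b}{2}\Big)
  -\frac{r\dl^2}{6}\Big]\big(\hat\dl^i\hat\dl^j-\delta^{ij}\big)\,,\\
  \frac{r}{12}(\bd\cdot\hb r)
  \big(\dl^i\hat r^j+\hat r^i\dl^j-\delta^{ij}\bd\cdot\hb r\big)\,.
\end{gather*}
The errors are at most a constant times $\dl^3(|\bm x_a|+|\bm x_b|)^2$. By
Eq.~(\ref{eq:Pi}), the terms proportional to $r$ add up to
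$\frac{r}{12}\Pi^{ij}[\bm 1+\hb r\hb r]$. The terms containing $\pi$ combine
with the self terms (\ref{eq:self}) into a multiple of the net charge
$Q=\sum_az_a$. Adding Eq.~(\ref{eq:s}), and writing
$\bm d=\sum_az_a\bm x_a$, I obtain
\begin{align}
  \label{eq:expansion}
  \mathfrak t^{ij}(\bd)=-\frac{1}{4M}\Pi^{ij}[\DD]
  -\frac{\pi\alpha Q\,(Q+\ii\bd\cdot\langle\bm d\rangle)}{16\dl}
  \Pi^{ij}[\bm 1]+O(\dl^3)\,,
\end{align}
where the D-term tensor is
\begin{align}
  \label{eq:master}
  \DD^{mn}=\frac{2M}{3}\bigg\langle
  \sum_a\frac{\{L_a^m,L_a^n\}+\eta_a^2\delta^{mn}}{2m_a}
  +\sum_{a<b}\alpha_{ab}\bigg[\frac{\ell_{ab}^m\ell_{ab}^n}{r_{ab}}
  -\frac{r_{ab}}{2}\big(\delta^{mn}+\hat r_{ab}^m\hat r_{ab}^n\big)\bigg]
  \bigg\rangle\,.
\end{align}

Averaging over orientations and comparing with Eq.~(\ref{eq:gff}) gives
$D(\bd^2)=\pi\alpha MQ^2/(4\dl)+D_0+O(\dl)$, with
\begin{align}
  \label{eq:scalar}
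  D_0=\frac13\DD^{nn}=\frac{2M}{9}\bigg\langle
  \sum_a\frac{\bm L_a^2+\frac32\eta_a^2}{m_a}
  +\sum_{a<b}\alpha_{ab}\Big(\frac{\bm\ell_{ab}^2}{r_{ab}}-2r_{ab}\Big)
  \bigg\rangle\,.
\end{align}
For a neutral system $D_0=D(0)$. For an ion, $D_0$ is the finite part that
accompanies the familiar Coulomb pole. The traceless part of $\DD$ describes
the quadrupole stresses of a polarized state.

\subsection{Spin contributions}
\label{sec:spin}

The symmetric stress tensor of a Dirac particle has one more term at the same
order in $1/m_a$ (see the spin-half breakdown in Ref.~\cite{CFS}, with
angular momentum form factor $\frac12$):
\begin{align}
  \delta\mathfrak t_a^{ij}=\frac{\ii}{4m_a}
  \Big\langle(\bm\sigma_a\times\bd)^i
  \big[k_a^j\e^{\ii\bd\cdot\bm x_a}\big]_W\Big\rangle+(i\leftrightarrow j)\,.
\end{align}
It vanishes in the hydrogen ground state, but can contribute in open-shell
atoms.

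Since $H$ commutes with $\bm\sigma_a$, the operators $\sigma_a^nk_a^j$ and
$\sigma_a^n[x_a^lk_a^j+x_a^jk_a^l]_W$ are time derivatives, and their
expectation values vanish. The term of first order in $\bd$ thus drops out.
At second order, $(\bd\cdot\bm x_a)k_a^j$ can be replaced by
$\frac12(\bm L_a\times\bd)^j$. The addition to Eq.~(\ref{eq:master}) is
therefore
\begin{align}
  \label{eq:spin}
  \delta\DD^{mn}=\sum_a\frac{M}{2m_a}
  \big\langle\sigma_a^mL_a^n+\sigma_a^nL_a^m\big\rangle\,.
\end{align}
Below I multiply this term by $\zeta$. The value $\zeta=0$ gives the operator
of Ref.~\cite{F24}, and $\zeta=1$ includes electron spin.

\subsection{Discussion and comparison with earlier results}

For two bodies the barycenter lies on the line through the pair, so
$\bm\ell_{12}=0$. Also $\bm L_a=\eta_a\bm L$ and
$\sum_a\eta_a^2/m_a=1/\mu-3/M$. Inserting the hydrogenic value
$\langle r\rangle=[3n^2-l(l+1)]/(2\mu|\alpha_{12}|)$ into
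Eq.~(\ref{eq:scalar}) gives, for $\zeta=0$,
\begin{align}
  \label{eq:hydrogen}
  D_0=\frac{2n^2+1}{3}\frac{M}{\mu}-1-\frac23l(l+1)\,.
\end{align}
At $n=1$ this is the result $M/\mu-1$ of Ref.~\cite{F24}.

The sign of the total does not follow from the sign of the field contribution
alone. For S-waves and a heavy nucleus, the field contribution found in
Ref.~\cite{F26} equals $\frac45n^2M/\mu$. The electron then contributes
$(\frac13-\frac{2}{15}n^2)M/\mu$, which is negative for every $n\ge2$.
Three or more bodies bring a further difficulty: for opposite charges, the
term $\alpha_{ab}\bm\ell_{ab}^2/r_{ab}$ is unbounded below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Sign of the D-term in atoms}
\label{sec:sign}

An atom avoids this difficulty because every attractive pair contains the
nucleus, which stays close to the barycenter. Let the nucleus be a spinless
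particle $a=0$ with charge $Z$, and let $a=1,\dots,N_e$ label electrons of mass
$m$. In this section $\bm r_a=\bm q_a-\bm q_0$, and sums run over electrons.

I first take the nucleus to be infinitely heavy, so that all statements refer
to the finite ratio $\DD/M$. Then $\bm x_0=0$ and $\bm\ell_{a0}=0$, and the
electrons have $\eta_a=1$. The derivation above still applies: for the
nucleus, Eq.~(\ref{eq:balance}) reduces to $\langle\bm F_0\rangle=0$, which
follows from the electron equations at $\bd=0$.

\subsection{Positivity}

For a unit vector $\bm v$, define
$\|\bm r\|_v=\frac12\big[r+(\bm v\cdot\bm r)^2/r\big]$.
Equations~(\ref{eq:master}) and (\ref{eq:spin}) give
\begin{multline}
  \label{eq:vDv}
  v^m\DD^{mn}v^n=\frac{M}{3m}\sum_a\Big\langle2(\bm v\cdot\bm L_a)^2
  +3\zeta(\bm v\cdot\bm\sigma_a)(\bm v\cdot\bm L_a)+1\Big\rangle\\
  +\frac{2M\alpha}{3}\bigg\langle
  \sum_{a<b}\frac{(\bm v\cdot\bm\ell_{ab})^2}{r_{ab}}
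  +Z\sum_a\|\bm r_a\|_v-\sum_{a<b}\|\bm r_a-\bm r_b\|_v\bigg\rangle\,.
\end{multline}

The operator $(\bm v\cdot\bm\sigma_a)(\bm v\cdot\bm L_a)$ has integer
eigenvalues $\nu$, and its square is $(\bm v\cdot\bm L_a)^2$. The operator on
the first line thus has eigenvalues $2\nu^2+1$ for $\zeta=0$, and
$(2\nu+1)(\nu+1)$ for $\zeta=1$. Neither is negative at any integer.

For the second line, let an overline denote the average over unit vectors
$\bm w$. The averages $\overline{|\bm w\cdot\hb r|}=\frac12$ and
$\overline{|\bm w\cdot\hb r|^3}=\frac14$ fix
$\overline{w^iw^j|\bm w\cdot\hb r|}=\frac18(\delta^{ij}+\hat r^i\hat r^j)$.
Hence
\begin{align}
  \|\bm r\|_v=4\,\overline{(\bm w\cdot\bm v)^2\,|\bm w\cdot\bm r|}\,,
\end{align}
which shows that $\|\cdot\|_v$ obeys the triangle inequality. Each electron
belongs to $N_e-1$ pairs, so
\begin{align}
  \label{eq:triangle}
  Z\sum_a\|\bm r_a\|_v-\sum_{a<b}\|\bm r_a-\bm r_b\|_v
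  \ge(Z-N_e+1)\sum_a\|\bm r_a\|_v\,.
\end{align}
This is positive for $N_e\le Z$. For $N_e=Z+1$ it is non-negative, and the
$\bm\ell_{ab}$ term is positive almost everywhere. I conclude that
\begin{align}
  \label{eq:positive}
  \DD\ \text{is positive definite in every bound state with}\ N_e\le Z+1\,.
\end{align}
This covers neutral atoms, positive ions and singly charged negative ions, in
any excited state and any polarization.

\subsection{Growth with the number of electrons}

The exclusion principle gives a much stronger bound on the trace. Take
$N_e\le Z$. Averaging Eq.~(\ref{eq:vDv}) over three orthogonal directions and
dropping the $\bm\ell_{ab}$ term gives
\begin{gather}
  \label{eq:start}
  D_0\ge\frac{M}{9m}\sum_a
  \big\langle2\bm L_a^2+3\zeta\bm\sigma_a\cdot\bm L_a+3\big\rangle
  +\frac{2M\alpha}{9}\langle W\rangle\,,\\
  W=2(Z-N_e)\sum_ar_a+\sum_{a,b}(r_a+r_b-r_{ab})\,,
\end{gather}
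where the double sum includes $a=b$. The eigenvalues of $\bm\sigma\cdot\bm L$
are $l$ and, for $l\ge1$, also $-(l+1)$. For $\zeta=1$ the one-electron
operator thus has eigenvalues $(l+1)(2l+3)$ and, for $l\ge1$, $l(2l-1)$. For
either value of $\zeta$ it is at least $3-2\zeta$.

I bound $W$ in terms of $U=\sum_a1/r_a$, using Chentsov's half-space
representation of the kernel $r_a+r_b-r_{ab}$~\cite{Chentsov}. For real $t$
and $t'$,
\begin{align*}
  |t|+|t'|-|t-t'|=2\int_0^\infty\d h\,
  \big[\theta(t-h)\theta(t'-h)+\theta(-t-h)\theta(-t'-h)\big]\,.
\end{align*}
Set $t=\bm w\cdot\bm r_a$ and $t'=\bm w\cdot\bm r_b$, and average over
$\bm w$. If $\mathcal N(\bm w,h)$ is the number of electrons with
$\bm w\cdot\bm r_a>h$, the result is
\begin{align}
  \sum_{a,b}(r_a+r_b-r_{ab})=8\int_0^\infty\d h\,\overline{\mathcal N^2}
  \ge8\int_0^\infty\d h\,\big(\overline{\mathcal N}\big)^2\,.
\end{align}
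Here
$\overline{\mathcal N}=\frac12\sum_a\max(1-h/r_a,0)\ge\frac12(N_e-hU)$.
Integrating up to $h=N_e/U$ bounds the right-hand side below by $2N_e^3/(3U)$.
The Cauchy--Schwarz inequality also gives $\sum_ar_a\ge N_e^2/U$. Since
$\langle1/U\rangle\ge1/\langle U\rangle$, it follows that
\begin{align}
  \label{eq:W}
  \langle W\rangle\ge\frac{2N_e^2(3Z-2N_e)}{3\langle U\rangle}\,.
\end{align}

An upper bound on $\langle U\rangle$ comes from a standard shell-filling
estimate. Let $K=\sum_a\bm k_a^2/2m$. For $\lambda>0$, the operator
$K-\lambda U$ is a sum of hydrogenic Hamiltonians. A full shell holds $2n^2$
electrons of energy $-m\lambda^2/2n^2$, and so contributes $-m\lambda^2$.
Filling $x$ shells, where $x$ may be fractional, takes
$\int_0^x2\lceil t\rceil^2\d t\ge\frac23x^3$ electrons. On antisymmetric
states, therefore,
\begin{align}
  \label{eq:pauli}
  K-\lambda U\ge-\gamma m\lambda^2\,,\qquad\gamma=(3N_e/2)^{1/3}\,.
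\end{align}
The electrons repel each other, so the virial theorem implies
$2\langle K\rangle\le Z\alpha\langle U\rangle$. Combining this with
Eq.~(\ref{eq:pauli}) at $\lambda=Z\alpha$ gives
\begin{align}
  \label{eq:U}
  \langle U\rangle\le2\gamma Z\alpha m\,.
\end{align}

Equations~(\ref{eq:W}) and (\ref{eq:U}) can now be inserted into
Eq.~(\ref{eq:start}). As $\frac{2}{27}(\frac23)^{1/3}>\frac1{16}$, every bound
state with $N_e\le Z$ obeys
\begin{align}
  \label{eq:bound}
  D_0>\frac Mm\bigg[\frac{3-2\zeta}{9}N_e
  +\Big(3-\frac{2N_e}{Z}\Big)\frac{N_e^{5/3}}{16}\bigg]\,.
\end{align}

\subsection{Nuclear recoil}

Now consider a neutral atom with finite nuclear mass $m_0\ge1836\,Zm$, as holds
for real nuclei. Put $\varepsilon=m/M\le1/(1837Z)$ and $\eta=1-\varepsilon$.
The dipole operator is $\bm d=-\sum_a\bm r_a$, and the nucleus sits at
$\bm x_0=\varepsilon\bm d$. Thus $\bm\ell_{a0}^2\le\varepsilon^2\bm d^2$.

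Equations~(\ref{eq:W})--(\ref{eq:U}) remain valid, since $\bm k_a$ is
canonically conjugate to $\bm r_a$ and the nuclear kinetic energy is positive.
The one-electron operator in Eq.~(\ref{eq:start}) becomes
$2\bm L_a^2+3\zeta\bm\sigma_a\cdot\bm L_a+3\eta^2$, where $\bm L_a/\eta$ is an
ordinary orbital angular momentum. It is at least $\eta(7\eta-6)$, the value
for a $p_{1/2}$ electron at $\zeta=1$. Dropping the positive one-body term of
the nucleus leaves
\begin{align}
  \label{eq:recoil}
  D(0)>\frac{MZ^{5/3}}{16m}+\frac{MZ}{9m}\eta(7\eta-6)
  -\frac{2M}{9}\varepsilon^2Z\alpha\langle\bm d^2U\rangle\,.
\end{align}

To control the last term, let $E$ be the eigenvalue of the internal Hamiltonian
$H_{\rm int}$. It is negative by the virial theorem. A double commutator gives
\begin{align}
  \big\langle d^k(H_{\rm int}-E)d^k\big\rangle
  =\frac32\Big(\frac Zm+\frac{Z^2}{m_0}\Big)=\frac{3ZM}{2mm_0}\,.
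\end{align}
The states $d^k\psi$ are antisymmetric. Equation~(\ref{eq:pauli}) with
$\lambda=2Z\alpha$ shows that $H_{\rm int}\ge Z\alpha U-4\gamma Z^2\alpha^2m$
on such states. Therefore
\begin{align}
  Z\alpha\langle\bm d^2U\rangle
  \le4\gamma Z^2\alpha^2m\langle\bm d^2\rangle+\frac{3ZM}{2mm_0}\,.
\end{align}
In terms of the Bohr radius $a_0=1/(\alpha m)$, the last two terms of
Eq.~(\ref{eq:recoil}) are together at least
\begin{align*}
  \frac{MZ}{9m}\bigg[\eta(7\eta-6)-\frac{3\varepsilon^2M}{m_0}
  -8\gamma Z\varepsilon^2\frac{\langle\bm d^2\rangle}{a_0^2}\bigg]\,.
\end{align*}
The first two terms in this bracket sum to more than $0.99$, while
$8\gamma Z\varepsilon^2<0.98/(600^2Z^{2/3})$. With or without the spin term,
then,
\begin{align}
  \label{eq:physical}
  D(0)>\frac{Z^{5/3}}{16}\frac Mm
  \qquad\text{whenever}\qquad
  \langle\bm d^2\rangle^{1/2}\le600\,Z^{1/3}a_0\,.
\end{align}

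\subsection{Discussion}

The size condition in Eq.~(\ref{eq:physical}) is an assumption, but a weak one.
Since $\bm d^2\le Z\sum_ar_a^2$, it holds for all $Z\le118$ if the
root-mean-square electron radius is below $24a_0$. In atomic ground states that
radius is at most a few $a_0$.

The exponent $5/3$ in Eq.~(\ref{eq:bound}) cannot be raised. Consider the ground
state of an ion with $n_0$ closed shells, and let $Z\to\infty$. After rescaling
lengths by $Z$, the electron pair terms in both $H$ and Eq.~(\ref{eq:scalar})
carry a factor $1/Z$. The limiting state is a non-degenerate Slater determinant
with no spin contribution, so Eq.~(\ref{eq:hydrogen}) gives
\begin{align}
  \frac mM D_0\longrightarrow\sum_{n=1}^{n_0}2n^2\,\frac{2n^2+1}{3}
  \sim\frac{4}{15}\Big(\frac{3N_e}{2}\Big)^{5/3}\qquad(n_0\gg1)\,.
\end{align}
This is within a factor of three of the bound.

For $\zeta=0$ and a heavy nucleus, the hydrogen ground-state value $M/m$ is
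also the smallest $D_0$ of any atom or positive ion. This follows from
Eq.~(\ref{eq:hydrogen}) for $N_e=1$ and from Eq.~(\ref{eq:bound}) for
$N_e\ge3$. For $N_e=2$, only one shell is filled, so Eq.~(\ref{eq:U}) holds
with $\gamma=1$. Equation~(\ref{eq:triangle}) gives $W\ge8(Z-1)/U$, and hence
$D_0\ge\frac{10}{9}M/m$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{$\bar c$ and the many-body force law}
\label{sec:force}

I now replace the Coulomb interaction by unknown central pair potentials
$V_{ab}(r)$. They are taken to be smooth for $r>0$, no more singular than the
Coulomb potential, and polynomially bounded along with their derivatives at
large $r$. Equations~(\ref{eq:cauchy})--(\ref{eq:balance}) still hold. For a
spherical state they give
\begin{align}
  \label{eq:cbar}
  \ii M\bd\,\bar c_a(\bd^2)
  =\big\langle\bm F_a\e^{\ii\bd\cdot\bm x_a}\big\rangle\,,
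  \qquad
  A_a(\bd^2)=\frac{m_a}{M}\big\langle\e^{\ii\bd\cdot\bm x_a}\big\rangle\,.
\end{align}
Together these determine the mean force on particle $a$ at a given $\bm x_a$.
With two bodies, $\bm x_a$ fixes the separation, and the mean force is the force
law~\cite{F24}. With more bodies it is an average over the other particles, and
the question is whether this average can be undone.

\subsection{Elastic form factors}

In general it cannot. The following construction is modeled on a known duality
of harmonic model atoms, in which attractive and repulsive interactions give
one-body density matrices with the same spectrum~\cite{PN,SS}.

Take four particles of mass $m$, with internal coordinates
\begin{align}
  \notag
  \bm\xi_1&=\tfrac12(\bm q_1+\bm q_2-\bm q_3-\bm q_4)\,,\\
  \notag
  \bm\xi_2&=\tfrac12(\bm q_1-\bm q_2+\bm q_3-\bm q_4)\,,\\
  \bm\xi_3&=\tfrac12(\bm q_1-\bm q_2-\bm q_3+\bm q_4)\,.
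\end{align}
These obey $r_{12}^2+r_{34}^2=2(\xi_2^2+\xi_3^2)$ and two similar relations.
For any positive frequencies, the following is therefore a sum of pair
potentials:
\begin{align}
  V=\frac m2\sum_{\nu=1}^3\omega_\nu^2\xi_\nu^2
  =\frac{C_1}{2}(r_{12}^2+r_{34}^2)+\frac{C_2}{2}(r_{13}^2+r_{24}^2)
  +\frac{C_3}{2}(r_{14}^2+r_{23}^2)\,,
\end{align}
where $C_1=\frac m4(\omega_2^2+\omega_3^2-\omega_1^2)$, and cyclically.

The ground-state Wigner function is a Gaussian with no correlation between
positions and momenta. Each $\bm x_a$ has the form
$\frac12(\pm\bm\xi_1\pm\bm\xi_2\pm\bm\xi_3)$. The components of $\bm x_a$ and
$\bm k_a$ thus have variances $\sum_\nu(8m\omega_\nu)^{-1}$ and
$\sum_\nu m\omega_\nu/8$, and Eq.~(\ref{eq:particle}) gives
\begin{align}
  A_a=\frac14\exp\bigg(-\frac{\dl^2}{16m}\sum_\nu\frac{1}{\omega_\nu}\bigg)\,,
  \qquad D_a=0\,,\qquad
  \bar c_a=-\frac{A_a}{2M}\sum_\nu\omega_\nu\,.
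\end{align}
Only two combinations of the three frequencies appear. A one-parameter family
of force laws therefore shares all of its particle form factors, at every
momentum transfer.

Even the sign of a force is left open. The frequencies $(4,8,8)\,\omega$ and
$(10,5,5)\,\omega$ both have $\sum_\nu\omega_\nu=20\omega$ and
$\sum_\nu1/\omega_\nu=1/(2\omega)$. The first set gives $C_1=28m\omega^2$, and
the second gives $C_1=-\frac{25}{2}m\omega^2$. Particles 1 and 2 attract in one
system and repel in the other.

The example extends to every $N>4$. Join each extra particle to the first four
by equal springs. The extra particles couple only to the barycenter of those
four, and raise every $\omega_\nu^2$ by the same amount. Lowering all the
$C_\nu$ equally cancels this shift. The form factors again depend on the
$\omega_\nu$ only through the same two sums.

\subsection{Transition form factors}

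Cauchy's law (\ref{eq:cauchy}) is an operator identity, and the missing
information lies in its off-diagonal matrix elements. Since identical particles
cannot be probed individually, I sum over the members of a species $s$:
\begin{align}
  \rho_s(\bd)=\sum_{a\in s}\e^{\ii\bd\cdot\bm q_a}\,,\qquad
  \bm g_s=\sum_{a\in s}\bm g_a\,,\qquad
  \bm f_s=\sum_{a\in s}\bm f_a\,.
\end{align}
All three are fixed by the energy-momentum tensor of that species. They are its
mass density divided by $m_s$, its momentum density, and its divergence
$\partial_\mu T_s^{\mu j}$.

Write $\rho_s(X,\bd)$, $\bm g_s(X,\bd)$ and $\bm f_s(X,\bd)$ for the amplitudes
from $\psi$ at rest to an internal eigenstate $X$ with total momentum $\bd$.
By Eq.~(\ref{eq:cbar}), $\bm f_s(X,\bd)$ is the transition counterpart of
$\ii M\bd\,\bar c_s$. For species $s$ and $t$, which may coincide, define
\begin{align}
  \mathcal P_{st}(\bm r)&=\int\frac{\d^3\bd}{(2\pi)^3}\e^{-\ii\bd\cdot\bm r}
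  \sum_X\rho_t^*(X,\bd)\,\rho_s(X,\bd)\,,\\
  \mathcal H_{st}^{jk}(\bm r)
  &=\ii\int\frac{\d^3\bd}{(2\pi)^3}\e^{-\ii\bd\cdot\bm r}\sum_X
  \Big[g_t^{k*}(X,\bd)f_s^j(X,\bd)-f_s^{j*}(X,-\bd)g_t^k(X,-\bd)\Big]\,.
\end{align}
The sums include breakup states, and the Fourier transforms are understood as
distributions.\footnote{For a Coulomb force, $\bm f_s\psi$ is not square
integrable. The second sum still converges absolutely: $\bm g_t\psi$ has finite
energy, and by Hardy's inequality $\bm f_s\psi$ is a bounded functional on
states of finite energy.}

By completeness,
$\mathcal P_{st}(\bm r)=\sum_{a\in s,\,b\in t}
\langle\delta^{(3)}(\bm r-\bm r_{ab})\rangle$
is the distribution of pair separations. The second sum, with its factor $\ii$,
is the expectation value of
\begin{align}
  \label{eq:comm}
  \ii\big[g_t^k(-\bd),f_s^j(\bd)\big]
  =\sum_{a\in s,\,b\in t}\e^{-\ii\bd\cdot\bm q_b}
  \frac{\partial}{\partial q_b^k}\Big(F_a^j\e^{\ii\bd\cdot\bm q_a}\Big)\,.
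\end{align}
The longitudinal part of this commutator is the potential term in Puff's
third-moment sum rule for quantum liquids~\cite{Puff}. Here I need its full
tensor structure.

For $a\ne b$, only one term of $\bm F_a$ depends on $\bm q_b$. The derivative
removes the forces exerted by all the other particles, and the summand becomes
$\e^{\ii\bd\cdot\bm r_{ab}}\nabla^j\nabla^kV_{st}(r_{ab})$. The terms with $a=b$
are polynomials in $\bd$, and contribute only at $\bm r=0$. For $\bm r\ne0$,
therefore,
\begin{align}
  \mathcal H_{st}^{jk}(\bm r)=\mathcal P_{st}(\bm r)
  \bigg[V_{st}''(r)\,\hat r^j\hat r^k
  +\frac{V_{st}'(r)}{r}\big(\delta^{jk}-\hat r^j\hat r^k\big)\bigg]\,.
\end{align}
Projecting onto the directions transverse to $\hb r$ gives the force law
wherever $\mathcal P_{st}\ne0$:
\begin{align}
  \label{eq:law}
  -V_{st}'(r)=-\frac r2\,
  \frac{\big(\delta^{jk}-\hat r^j\hat r^k\big)\mathcal H_{st}^{jk}(\bm r)}
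  {\mathcal P_{st}(\bm r)}\,.
\end{align}
This is the bare force between two constituents, rather than a mean force. The
formula holds for any number of particles, any masses and statistics, and any
bound state $\psi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Discussion and outlook}
\label{sec:end}

I have extended the two main quantitative findings of Ref.~\cite{F24} to
many-body systems. The value $D(0)=M/\mu-1$ is the simplest case of
Eq.~(\ref{eq:master}), which applies to any Coulomb bound state. For an atom
with a heavy nucleus, this formula makes the whole D-term tensor positive
definite, and the exclusion principle forces $D_0/M$ to grow at least as fast
as $N_e^{5/3}$. The positive sign in hydrogen is therefore not an artifact of
having only one electron.

The relation between $\bar c$ and the force law also extends, but only if
transitions are included. Elastic form factors give the mean force on a
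constituent, and systems with opposite forces between a given pair can agree on
all of them. This should be kept in mind when interpreting the mean force on
quarks, because the proton is a many-body system. The transition amplitudes of
the same operators do fix the pair force, through Eq.~(\ref{eq:law}).

Several questions remain. I have not proved that $D(\bd^2)$ stays positive at
all momentum transfers, nor removed the size condition at finite nuclear mass.
Equation~(\ref{eq:master}) applies to molecules, but the sign argument does
not, since their attractive pairs can lie far from the barycenter. The elastic
counterexample leaves the case of exactly three particles open.

Finally, all of the results assume point particles and omit relativistic and
radiative corrections. A relativistic version of Eq.~(\ref{eq:law}) would start
from the equal-time commutator of the quark momentum density with the color
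Lorentz force density. Whether that commutator defines a useful force law in
quantum chromodynamics is an open problem.

\end{document}
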